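\documentclass[a4paper,10pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{assumption}{Assumption (H)}
\numberwithin{equation}{section}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Sp}{\mathbb S^{d-1}}
\newcommand{\D}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\cB}{\mathcal B}
\newcommand{\cO}{\mathcal O}
\newcommand{\ar}{\alpha_\omega}
\newcommand{\nn}{\mathfrak n}
\newcommand{\one}{\mathbf 1}
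\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{\textbf{Relativistic Virial Identities and the Klein Paradox\\ in Every Dimension}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Plesset observed in 1932 that an electric potential which is a polynomial in one coordinate, or in the radius, cannot bind a Dirac particle. We prove this for every non-constant polynomial on $\R^d$, $d\ge2$: the spectrum is the whole real line and is purely absolutely continuous. More generally, for asymptotically homogeneous potentials which are radially analytic near infinity, there is no singular spectrum as soon as the electric part dominates the mass in a single direction. No smallness, sign, symmetry or non-trapping condition is imposed. The proof rests on a virial identity for a bounded function of the generator of dilations, weighted by the sign of the kinetic energy.
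\end{abstract}

\noindent{\small\emph{2020 Mathematics Subject Classification:} 81Q10, 35Q41, 35P05.\\
\emph{Keywords:} Dirac operators, Klein paradox, virial identities, absolutely continuous spectrum.}

\section{Introduction}

In non-relativistic quantum mechanics, a particle is confined by any potential which grows at infinity: the spectrum of $-\Delta+V$ is then discrete. The situation is different for the Dirac Hamiltonian
\[
H=H_D+V,\qquad H_D=\alpha\cdot p+m\beta,\qquad p=-i\nabla,
\]
on $L^2(\R^d;\C^N)$. Here $m\ge0$, and $\alpha_1,\dots,\alpha_d,\beta$ are anticommuting Hermitian matrices with square $I$. For an electric (that is, scalar) potential, the classical energies are $V(x)\pm\sqrt{|\xi|^2+m^2}$. A particle of energy $E$ can therefore move wherever $|E-V(x)|>m$, and a high barrier is classically allowed. This is the origin of the \emph{Klein paradox}~\cite{Klein}. Plesset~\cite{Plesset} found that the spectrum is continuous whenever $V$ is a polynomial in $x_1$ or in $|x|$. One expects that no polynomial electric field binds a Dirac particle, whether or not the variables separate.

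Without symmetry, the basic tool against bound states is the virial theorem. For an eigenstate $\psi$ it reads
\[
\ip{\alpha\cdot p\,\psi}{\psi}=\ip{(x\cdot\nabla V)\psi}{\psi},
\]
and its weakness is that the left-hand side has no sign. Cossetti, Fanelli and Pizzichillo~\cite{CFP} restore the sign by taking as multiplier the anticommutator of $H_D$ with the generator of dilations. In this way they obtain absence of eigenvalues and local smoothing, provided that $|x|^2|\nabla V|$ and some related quantities are small.

The purpose of this paper is to treat potentials which are as large as the kinetic energy. Two difficulties arise. The potential may change sign, so that both signs of the kinetic energy occur at infinity. Moreover, the leading homogeneous part of a polynomial may vanish on a very degenerate cone. Near that cone the lower order terms take over, and we have no control of the dynamics.

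We retain the idea of weighting dilations by the kinetic energy, but we keep only its sign, which on the energy shell is a function of the position. We also replace the generator of dilations by a bounded approximation of its exponential. The resulting multiplier is negligible near the degenerate cone. Its virial identity shows that a solution which carries no flux grows subexponentially under small \emph{complex} dilations, and this is enough to prove that the solution vanishes.

\medskip
We work under the following hypothesis.

\begin{assumption}
Let $d\ge2$, let $\Sigma\subset\R^d$ be finite, and let $V\colon\R^d\setminus\Sigma\to\C^{N\times N}$ be Hermitian, measurable and locally bounded. There exist $n\ge0$, $R_0>0$ and real Lipschitz functions $v,\mu$ on $\Sp$ such that $\Sigma\subset\{|x|<R_0\}$ and
\begin{equation}\label{eq:H}
m\beta+V(r\omega)=r^n\big(v(\omega)+\mu(\omega)\beta\big)+W(r,\omega),\qquad r>R_0,\quad\omega\in\Sp.
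\end{equation}
For some $\rho_0>0$ and $\vartheta_0>\frac{\pi}{2(n+1)}$, the map $r\mapsto W(r,\cdot)\in L^\infty(\Sp;\C^{N\times N})$ extends holomorphically to $\{|r|>R_0,\ |\arg r|<\vartheta_0\}$, and there $\|W(r,\cdot)\|_\infty\le C|r|^{n-\rho_0}$. Finally, $H$ is any self-adjoint extension of $H_D+V$ from $C_c^\infty(\R^d\setminus\Sigma;\C^N)$.
\end{assumption}

Put $v_E:=v$ if $n>0$ and $v_E:=v-E$ if $n=0$. The set of \emph{open energies} is
\[
\cO:=\{E\in\R:\ |v_E(\omega)|>|\mu(\omega)|\ \text{for at least one }\omega\in\Sp\}.
\]
We can now state the results. The first is the extension of Plesset's theorem. Recall that $H_D+V$ is essentially self-adjoint on $C_c^\infty$ for every smooth Hermitian $V$ (see~\cite[Ch.~4]{Thaller}).

\begin{theorem}[Polynomial potentials: absence of singular spectrum]\label{thm:poly}
Let $d\ge2$, $m\ge0$, and let $P$ be a non-constant real polynomial on $\R^d$. Then the spectrum of $H_D+P$ equals $\R$ and is purely absolutely continuous. The same holds for every self-adjoint realization of
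\[
H_D+P+P_1+\sum_{i=1}^{l}\frac{Z_i}{|x-x_i|}+V_c,
\]
where $P_1$ is a Hermitian matrix polynomial with $\deg P_1<\deg P$, $Z_i\in\R$, $x_i\in\R^d$, and $V_c$ is Hermitian, bounded and compactly supported.
\end{theorem}

This is a special case of the first half of the following dichotomy.

\begin{theorem}[One open direction suffices]\label{thm:main}
Let Assumption \textup{(H)} hold.
\begin{enumerate}
\item[\textup{(i)}] One has $\cO\subset\sigma(H)$, and $H$ has neither eigenvalues nor singular continuous spectrum in $\cO$.
\item[\textup{(ii)}] If $|v_E|<|\mu|$ on all of $\Sp$ and $\one_{\{|x|\le R\}}(H+i)^{-1}$ is compact for every $R$, then $E\notin\sigma_{\rm ess}(H)$.
\end{enumerate}
\end{theorem}

Part (ii) is elementary and essentially known~\cite{Yamada}. It is included to show that the condition defining $\cO$ is sharp, up to the case of equality. Part (i) follows from a uniqueness theorem of Rellich type.

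\begin{definition}[Non-radiating solution]
Let $R\ge R_0$. A function $\psi$ on $\{|x|>R\}$ is a \emph{non-radiating solution at energy $E$} if it is the limit in $L^2_{\rm loc}$ of functions $\psi_j\in L^2(\{|x|>R\})$ such that, for some $k$,
\begin{equation}\label{eq:nonrad}
\sup_j\||x|^{-k}\psi_j\|_{L^2}<\infty,\qquad
\|(H_D+V-E)\psi_j\|_{L^2}\big(1+\|\psi_j\|_{L^2}\big)\to0 .
\end{equation}
\end{definition}

Every square-integrable solution is non-radiating, but the definition also allows polynomial growth.

\begin{theorem}[Rellich theorem]\label{thm:rellich}
Let Assumption \textup{(H)} hold and let $E\in\cO$. Then every non-radiating solution at energy $E$ vanishes identically.
\end{theorem}

For the evolution equation we obtain the following consequence.

\begin{corollary}[Local decay and local smoothing]\label{cor:dyn}
Let Assumption \textup{(H)} hold. There are increasing Borel sets $\cO_l\subset\cO$, with $\one_{\cO_l}(H)\to\one_\cO(H)$ strongly, such that for every compact $\mathcal K\subset\R^d\setminus\Sigma$ and every $f\in L^2$,
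\[
\lim_{|t|\to\infty}\|e^{-itH}\one_\cO(H)f\|_{L^2(\mathcal K)}=0,\qquad
\int_\R\|e^{-itH}\one_{\cO_l}(H)f\|_{H^1(\mathcal K)}^2\,dt\le C_{l,\mathcal K}\|f\|_{L^2}^2 .
\]
\end{corollary}

\begin{remark}[Examples]
Theorem~\ref{thm:poly} covers sign-changing potentials such as $x_1x_2x_3$, and degenerate wells such as $x_1^2x_2^2$ or $(x_2-x_1^2)^2+x_1^2$. It also covers the ideal Penning trap, where $P=c(2x_3^2-x_1^2-x_2^2)$, $c\ne0$, and $P_1=-\alpha\cdot A$ describes a constant magnetic field of any strength.

For $n=0$ and $\mu=m$, the complement of $\cO$ is $[\max v-m,\ \min v+m]$. Thus, if the limits of the potential in two directions differ by more than $2m$, the whole spectrum is absolutely continuous. This is the threshold of Klein's one-dimensional step.
\end{remark}

\begin{remark}[Comparison with existing results]
Rigorous and much more general versions of Plesset's result for one-dimensional or radial potentials are due to Titchmarsh~\cite{Titchmarsh}, Erd\'elyi~\cite{Erdelyi}, and Schmidt and Yamada~\cite{SY}. Without symmetry, the closest works concern potentials diverging at infinity. Kalf, \=Okaji and Yamada~\cite{KOY} prove absence of eigenvalues, and Ito and Yamada~\cite{IY} study the spectrum and the resonances by dilation analytic methods. As far as we know, these results need the electric potential to dominate in \emph{every} direction, and neither the absence of eigenvalues nor that of singular continuous spectrum was known for general polynomials. On the other hand, \cite{KOY} requires no analyticity, so it is not contained in Theorem~\ref{thm:main}.

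For decaying potentials one has $\cO=\{|E|>m\}$. Results of this type are then classical (see~\cite{BG}), and the exclusion of eigenvalues in $[-m,m]$ needs further hypotheses, such as the smallness in~\cite{CFP}.
\end{remark}

\begin{remark}[Origin and limits of the method]
Excluding embedded eigenvalues by complex dilation and a Phragm\'en--Lindel\"of argument is an idea of Simon~\cite{Simon} and Balslev~\cite{Balslev}. In their setting, the analyticity of eigenfunctions comes from the spectral theory of the dilated operators. Here it is replaced by the virial estimate of Section~\ref{sec:virial}. Commutators with bounded functions of the generator of dilations were computed through complex dilations by Soffer~\cite{Soffer}, and the use of bounded approximations of exponential weights follows Froese and Herbst~\cite{FH}.

We do not know whether radial analyticity can be dropped, or whether the sets $\cO_l$ can be replaced by arbitrary compact subsets of $\cO$.
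\end{remark}

\subsubsection*{Structure of the paper}
Section~\ref{sec:prelim} rewrites the equation on a cylinder. Section~\ref{sec:virial} contains the virial estimate, from which Theorem~\ref{thm:rellich} is deduced in Section~\ref{sec:rellich}. The spectral and dynamical statements are proved in Section~\ref{sec:spec}. Three auxiliary lemmas are proved in Appendix~\ref{app}.

\section{Preliminaries}\label{sec:prelim}

In Sections~\ref{sec:prelim}--\ref{sec:rellich} and in the appendix, we fix $E$ and a non-radiating solution $\psi$, and we write $v$ for $v_E$. Time does not appear there, and the letter $t$ denotes a radial variable. Inner products are linear in the first entry.

\begin{itemize}
\item We set
\[
\nu:=n+1,\quad t=e^s:=\frac{r^\nu}{\nu},\quad G:=-i\partial_s,\quad
\ar:=\alpha\cdot\omega,\quad V_0:=v+\mu\beta,\quad \nn:=v^2-\mu^2 .
\]
Thus $G$ generates the dilations, and $(\ar V_0)^2=\nn$. We write $|V_0|$ for the absolute value of the matrix $V_0$. Since $\ar$ exchanges the two eigenspaces of $\beta$,
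\begin{equation}\label{eq:open}
(\sgn v)V_0=|V_0|,\qquad \pm\sqrt{\nn}\,\ar\le|V_0|\qquad\text{wherever }\nn>0 .
\end{equation}

\item Let $\nabla_\omega$ be the gradient on $\Sp$. The operator
\[
\D:=-\tfrac i\nu\,\alpha\cdot\big(\nabla_\omega-\tfrac{d-1}2\omega\big)
\]
is elliptic and self-adjoint in $\mathfrak h:=L^2(\Sp;\C^N)$, with domain $H^1(\Sp)$. It anticommutes with $\beta$. It also anticommutes with $\ar$, because $\{\alpha\cdot\nabla_\omega,\ar\}=d-1$. For a scalar Lipschitz function $h$ one has $|[\D,h]|\le|\nabla_\omega h|$.

\item For $u:=r^{(d-1)/2}\psi$ one has $\frac r\nu\,r^{(d-1)/2}(H_D+V-E)\psi=\cL_0u$, where
\[
\cL_0:=\ar G+\D+tV_0+q(s).
\]
By (H), the $L^\infty(\Sp)$-valued function $q$ is Hermitian for real $s$ and holomorphic on a half-strip $\Pi=\{z=s+iy: s>s_0,\ |y|<y_0\}$, with $s_0\ge0$ and $y_0>\pi/2$. There $\|q(z)\|_\infty\le Ct^{1-\rho}$ for some $\rho\in(0,1]$. For complex $z$ we always write $t=e^{\Re z}$.

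\item The operator $K:=-i\ar\D$ is self-adjoint, commutes with $\beta$ and anticommutes with $\ar$. The equation $\cL_0u=0$ is equivalent to
\begin{equation}\label{eq:ode}
u'(z)=Ku(z)-i\ar\big(e^zV_0+q(z)\big)u(z).
\end{equation}

\item Cutting off $\psi_j$ at a sufficiently large radius preserves~\eqref{eq:nonrad}. Hence, after increasing $s_0$, there are functions $u_j\in H^1_{\rm loc}$, each vanishing for large $s$, such that $u_j\to u$ in $L^2_{\rm loc}$ and
\begin{equation}\label{eq:nonrad2}
\sup_j\|t^{-k}u_j\|<\infty,\qquad \|t^{-\gamma}\cL_0u_j\|\,(1+\|t^{\gamma}u_j\|)\to0 .
\end{equation}
Here $k\ge1$, $\gamma:=\frac1{2\nu}\le\frac12$, and the norms are those of $L^2((s_0,\infty)\times\Sp,ds\,d\omega)$.

\item We use the weak unique continuation property~\cite{Jerison,BG}: if $\varphi\in H^1_{\rm loc}$ satisfies $|\alpha\cdot p\,\varphi|\le h|\varphi|$ in a connected open set, with $h$ locally bounded, and $\varphi$ vanishes on a non-empty open subset, then $\varphi=0$.
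\end{itemize}

Solutions always extend to $\Pi$ with a crude bound. The proof is given in Appendix~\ref{app}.

\begin{lemma}\label{lem:cont}
The function $u$ extends to a holomorphic $H^1(\Sp)$-valued solution of~\eqref{eq:ode} on $\Pi$, and
\begin{equation}\label{eq:crude}
\|u(s+iy)\|_{H^1(\Sp)}\le Ce^{Ct},\qquad s\ge s_0+1,\quad|y|\le\pi/2 .
\end{equation}
\end{lemma}

\begin{remark}\label{rem:conj}
The function $\overline\psi$ is a non-radiating solution for the matrices $-\overline\alpha_j,\overline\beta$ and the potential $\overline V$. These satisfy (H) with the same $v$ and $\mu$, and the corresponding extension is $\overline{u(\bar z)}$. Hence each bound proved below on a line $\Im z=y$ also holds on the line $\Im z=-y$.
\end{remark}

\section{The virial estimate}\label{sec:virial}

This section improves~\eqref{eq:crude} near the real axis.

\begin{proposition}\label{prop:small}
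For every sufficiently small $\theta>0$ and every $\delta>0$,
\[
\int_{s_0+2}^\infty e^{-\delta t}\|u(s\pm i\theta)\|_{\mathfrak h}^2\,ds<\infty .
\]
\end{proposition}

By Remark~\ref{rem:conj} it suffices to treat the lower sign. We fix
\[
0<\kappa\le\tfrac1{12},\qquad 2\kappa<\rho,\qquad a:=1-\kappa<a_1<a_2<1 .
\]
In this section, unmarked norms and inner products are those of $L^2(\R\times\Sp)$.

\subsection{Removal of the inner boundary}

Our multiplier is non-local in $s$, so we first pass to the whole cylinder without losing analyticity. Call a function \emph{negligible} if it is $O(e^{-c(t^2+t^{-2})})$ for some $c>0$. Let $\chi_0$ be smooth, equal to $0$ for $s\le s_0+1$ and to $1$ for $s\ge s_0+2$. For $\varphi=u$ or $\varphi=q$, and $|\Im z|<\frac12$, set
\[
\tilde\varphi(z):=\chi_0(\Re z)\varphi(z)-\frac1{2\pi}\iint_{|\Im z'|<1/2}\frac{e^{\cosh 2z'-\cosh 2z}}{z-z'}\,\chi_0'(\Re z')\varphi(z')\,d^2z' .
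\]
Since $1/(\pi z)$ is a fundamental solution of $\bar\partial$, the function $\tilde\varphi$ is holomorphic. The integral term is negligible, and so is its derivative for $|\Im z|\le\frac13$. The formula preserves the symmetry $q(\bar z)^*=q(z)$. Thus $\tilde q$ is Hermitian on $\R$, and $\|\tilde q(z)\|_\infty\le C(1+t)^{1-\rho}$.

We also shift the radial frequency by $t^a$. Define
\[
w:=e^{-it^a/a}\tilde u,\qquad w_j:=e^{-it^a/a}\big(\tilde u+\chi_0(u_j-u)\big),
\]
\[
\cL:=\ar G+\D+M,\qquad M(s):=tV_0+t^a\ar+\tilde q(s).
\]
Then $t^lw_j\in H^1(\R\times\Sp)$ for all $l\in\R$, and $t^{-k}w_j$ is bounded in $L^2$ and converges weakly to $t^{-k}w$. Moreover $f_j:=\cL w_j=f+f_j'+f_j''$, where
\[
f:=\cL w,\qquad f_j':=e^{-it^a/a}\chi_0\cL_0u_j,\qquad
f_j'':=e^{-it^a/a}\big(\chi_0(\tilde q-q)-i\ar\chi_0'\big)(u_j-u).
\]
The function $f$ is holomorphic in the strip. It is negligible for $|\Im z|\le\frac13$, by $\cL_0u=0$ and~\eqref{eq:crude}. The coefficient in $f''_j$ is negligible too, so~\eqref{eq:nonrad2} gives
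\[
\varepsilon_j:=\|t^{-\gamma}f_j'\|\,\|t^\gamma w_j\|+\|t^{-\gamma}f_j'\|^2+\|(t^{1/4}+t^{-1/4})f_j''\|^2\longrightarrow0 .
\]

\subsection{The choice of the multiplier}

Let $0<\theta\le\frac1{4k}$ and $0<\lambda\le1$. Constants denoted by $C,c$ do not depend on $j,\lambda,\theta$, while $C_\theta$ may depend on $\theta$. The operator $U:=e^{\theta G}$ is the complex dilation $(U\varphi)(s)=\varphi(s-i\theta)$. We introduce the bounded operators
\[
P_\pm:=(1\pm i\lambda U)^{-1},\qquad T_\pm:=UP_\pm=\frac{1-P_\pm}{\pm i\lambda},\qquad
S:=\frac{T_++T_-}2=\frac U{1+\lambda^2U^2},
\]
and the functions
\[
\phi_\pm:=T_\pm w_j,\qquad g:=Sw_j=\tfrac12(\phi_++\phi_-).
\]
The multiplier will be $T_+^*\chi T_+$, where $\chi$ is a Lipschitz version of $\sgn v$. The next lemma is proved in Appendix~\ref{app}.

\begin{lemma}\label{lem:weights}
If $\varpi>0$ and $|\partial_s\log\varpi|\le1/\theta$, then $\|\varpi P_\pm\varphi\|\le C\|\varpi\varphi\|$, with an absolute constant $C$.
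\end{lemma}

In particular $t^l\phi_\pm,t^lg\in H^1$ for $|l|\le2$, which justifies the integrations by parts below. For each of the above functions $F$ of $G$ we also have $t^lF(G)=F(G+il)t^l$ when $|l|\le k$.

All error terms will be bounded by
\[
\cR:=1+\lambda^{-2}\varepsilon_j+\|t^{-1/4}\phi_+\|^2+\|t^{-1/4}\phi_-\|^2 .
\]
For the source terms we apply Lemma~\ref{lem:weights}, writing $T_\pm f=P_\pm Uf$, and $T_\pm=(1-P_\pm)/(\pm i\lambda)$ on $f_j'$, $f_j''$ and $w_j$. Since $f_j'$ is supported in $t\ge1$, we get, for every matrix function $Y$ with $|Y|\le1$,
\begin{equation}\label{eq:source}
|\ip{T_\pm f_j}{Y\phi_\pm}|+\|t^{-1/4}(1+t)^{-1/3}T_\pm f_j\|^2\le C\cR .
\end{equation}

\begin{lemma}[Virial identity]\label{lem:virial}
Let $M^\pm:=M(\cdot\pm i\theta)$ and $\varsigma:=\sgn v$. Then
\begin{equation}\label{eq:phi}
\cL\phi_\pm=T_\pm f_j-R_\pm,\qquad R_\pm=P_\pm(M^--M)g+(1-P_\pm)(M^+-M)g,
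\end{equation}
and
\begin{equation}\label{eq:virial}
\Im\ip{R_+}{\varsigma\phi_+}=\Im\ip{M^-g}{\varsigma g}.
\end{equation}
\end{lemma}

\begin{proof}
The operators $T_\pm$ commute with $\ar G+\D$, so the first identity holds with $R_\pm:=T_\pm Mw_j-M\phi_\pm$. The functions $g$ and $e^zg$ belong to the Hardy space of the strip $|\Im z|<\theta$, and $|M(z)|\le C(1+t)$ there. By the Paley--Wiener theorem, $MUg=UM^+g$ and $MU^{-1}g=U^{-1}M^-g$. Since $w_j=(U^{-1}+\lambda^2U)g$ and $\phi_\pm=(1\mp i\lambda U)g$, we obtain
\[
R_\pm=P_\pm M^-g-Mg+(\lambda^2T_\pm\pm i\lambda)UM^+g .
\]
Now $(\lambda^2T_\pm\pm i\lambda)U=\pm i\lambda P_\pm U=1-P_\pm$ on the domain of $U$, which gives~\eqref{eq:phi}.

The function $\varsigma$ does not depend on $s$, the matrix $\varsigma M$ is Hermitian, and $T_+^*T_+=US$. Therefore
\[
\Im\ip{R_+}{\varsigma\phi_+}=\Im\ip{Mw_j}{\varsigma Ug}
=\Im\ip{U^{-1}M^-g+\lambda^2MUg}{\varsigma Ug}=\Im\ip{M^-g}{\varsigma g}.\qedhere
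\]
\end{proof}

\subsection{The matrix weight}

The right-hand side of~\eqref{eq:virial} has a sign outside the first of the regions
\[
\cB_i:=\{(s,\omega): t^2\nn\le a_i^2t^{2a}\},\qquad i=1,2 .
\]
These regions are classically forbidden when the radial frequency is at least $t^a$. To use both facts at once, we set
\[
\Lambda:=(t^{2a}+t^2\mu^2)^{1/2},\quad X:=\frac{t^a\ar+t\mu\beta}\Lambda,\quad
\Omega_0:=t|V_0|+\frac{t^{2a}}\Lambda,\quad\Omega:=\Omega_0+t^{-1/2},
\]
and $\|\varphi\|_\Omega:=\|\Omega^{1/2}\varphi\|$. Note that $X^2=1$ and $X(t^a\ar+tV_0)=\Lambda+tvX$.

Since $\Omega\ge c(1+t)^{1-2\kappa}$, $2\kappa<\rho$ and $6\kappa-1\le-\frac12$, Young's inequality gives, for all $\eta>0$ and $\zeta\in[0,1]$,
\begin{equation}\label{eq:lower}
\zeta(1+t)^{2\kappa}+\zeta^2(1+t)^{1-\rho}\le\eta\,\zeta^2\Omega+C_\eta t^{-1/2}.
\end{equation}

\begin{lemma}\label{lem:alg}
The following matrix inequalities hold.
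\begin{enumerate}
\item[\textup{(a)}] Everywhere, $\pm tV_0\le\Omega_0$ and $\pm t^a\ar\le\Omega_0$.
\item[\textup{(b)}] Outside $\cB_1$, for small $\theta$, $\ \varsigma\big(\sin\theta\;tV_0+\sin(a\theta)\,t^a\ar\big)\ge c\,\theta\,\Omega_0$.
\item[\textup{(c)}] On $\cB_2$, $\ X\Omega X\le C\Omega$ and $\Lambda+tvX\ge c\,\Omega_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
All these matrices preserve the planes spanned by $e$ and $\ar e$, where $\beta e=e$. We may thus regard them as $2\times2$ matrices, with $\beta$ diagonal and $\ar$ off-diagonal.

(a) The eigenvalues of $\Omega_0$ are at least $t|\mu|+t^{2a}/\Lambda\ge\Lambda$ and $t^{2a}/\Lambda$, respectively. Hence $\det\Omega_0\ge t^{2a}$, which gives the second inequality. The first is clear.

(b) By~\eqref{eq:open}, the left-hand side is at least $(\sin\theta-a_1^{-1}\sin a\theta)\,t|V_0|\ge c\,\theta\, t|V_0|$. Moreover,
\[
t|V_0|\ge(t^2\mu^2+a_1^2t^{2a})^{1/2}-t|\mu|\ge\frac{a_1^2t^{2a}}{2\Lambda},
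\]
so $t|V_0|\ge c\,\Omega_0$.

(c) On $\cB_2$ we have $t|v|\le\Lambda$, and so $\Omega_0\le3\Lambda$. Thus $(t^a/\Lambda)^2\ar\Omega_0\ar\le3t^{2a}/\Lambda\le3\Omega_0$. As $\beta$ commutes with $\Omega_0$, the first inequality follows. Together with (a), it shows that the non-negative matrix
\[
\Omega_0^{-1/2}(\Lambda+tvX)\Omega_0^{-1/2}=\big(\Omega_0^{-1/2}X\Omega_0^{1/2}\big)\,\Omega_0^{-1/2}(t^a\ar+tV_0)\Omega_0^{-1/2}
\]
is bounded. Its determinant is bounded below, because
\[
\det(\Lambda+tvX)=t^{2a}-t^2\nn\ge c(t^{2a}+t^2|\nn|),\qquad\det\Omega_0\le t^2|\nn|+3t^{2a}.
\]
Hence both of its eigenvalues are bounded below.
\end{proof}

By Cauchy's estimate for $\tilde q$,
\begin{equation}\label{eq:Mdiff}
M^\pm-M=(e^{\pm i\theta}-1)tV_0+(e^{\pm ia\theta}-1)t^a\ar+O\big(\theta(1+t)^{1-\rho}\big).
\end{equation}
On each eigenspace of $\beta$, the matrix $\Omega$ is a scalar weight with $|\partial_s\log\Omega|\le1$. So~\eqref{eq:phi}, Lemma~\ref{lem:weights} and Lemma~\ref{lem:alg}(a) yield
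\begin{equation}\label{eq:R}
\|\Omega^{-1/2}R_\pm\|\le C\theta\|g\|_\Omega .
\end{equation}
From now on $\zeta:=\zeta_0(t^{2\kappa}\nn)$, where $\zeta_0\colon\R\to[0,1]$ is smooth, equal to $1$ on $(-\infty,a_1^2]$ and to $0$ on $[a_2^2,\infty)$. Thus $\zeta=1$ on $\cB_1$ and $\zeta=0$ outside $\cB_2$.

\subsection{Potential term}

The virial identity controls $g$ in terms of the forbidden region.

\begin{lemma}\label{lem:pot}
For small $\theta$, one has $\|g\|_\Omega^2\le C\big(\|\zeta\phi_+\|_\Omega^2+\|\zeta\phi_-\|_\Omega^2\big)+C_\theta\cR$.
\end{lemma}

\begin{proof}
We insert~\eqref{eq:Mdiff} in~\eqref{eq:virial}. We use Lemma~\ref{lem:alg}(b) outside $\cB_1$, Lemma~\ref{lem:alg}(a) on $\cB_1$, and~\eqref{eq:lower} for the remainder. This gives
\begin{equation}\label{eq:pot1}
c\,\theta\|g\|_\Omega^2\le|\Im\ip{R_+}{\varsigma\phi_+}|+C\theta\|\zeta g\|_\Omega^2+C\theta\cR .
\end{equation}
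Let $\chi:=\varsigma\min\{1,a_1^{-2}t^{2\kappa}\nn_+\}$, where $\nn_+$ is the positive part of $\nn$. This function is locally Lipschitz and equals $\varsigma$ outside $\cB_1$. Its gradient in $(s,\omega)$ is bounded by $C\zeta(1+t)^{2\kappa}$. By~\eqref{eq:R},
\[
|\ip{R_+}{(\varsigma-\chi)\phi_+}|\le C\theta\|g\|_\Omega\|\zeta\phi_+\|_\Omega .
\]
Next we multiply~\eqref{eq:phi} by $\chi\phi_+$ and take imaginary parts. On the left only the commutator of $\chi$ with $\ar G+\D$ survives. By~\eqref{eq:source}, and~\eqref{eq:lower} with $\eta=\theta$,
\[
|\Im\ip{R_+}{\chi\phi_+}|\le C\cR+C\int\zeta(1+t)^{2\kappa}|\phi_+|^2\le C\theta\|\zeta\phi_+\|_\Omega^2+C_\theta\cR .
\]
We insert both bounds in~\eqref{eq:pot1}, divide by $\theta$, and use $g=\frac12(\phi_++\phi_-)$.
\end{proof}

\subsection{Kinetic term}

The operators $T_\pm$ suppress negative frequencies exponentially. We use this through the following inequality of G\aa rding type, proved in Appendix~\ref{app}.

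\begin{lemma}\label{lem:garding}
Let $0\le Z(s,\omega)\le1$ and $|\partial_s^2Z|\le C$. Then, for every $\eta>0$,
\[
\Re\ip{G\phi_\pm}{Z\phi_\pm}\ge-\eta\ip{t^aZ\phi_\pm}{\phi_\pm}-C_{\eta,\theta}\cR .
\]
\end{lemma}

It follows that $\phi_\pm$ are small in the forbidden region.

\begin{lemma}\label{lem:kin}
One has $\|\zeta\phi_\pm\|_\Omega^2\le C\theta^2\|g\|_\Omega^2+C_\theta\cR$.
\end{lemma}

\begin{proof}
Write $\phi=\phi_\pm$ and $\zeta^2X=Z\ar+Z_1\beta$, with $Z:=\zeta^2t^a/\Lambda$ and $Z_1:=\zeta^2t\mu/\Lambda$. The gradients of $Z$ and $Z_1$ in $(s,\omega)$ are bounded by $C\zeta(1+t)^{2\kappa}$. The function $Z$ satisfies the hypotheses of Lemma~\ref{lem:garding}, and $t^aZ\le\zeta^2\Omega$. Since $\ar$, $\beta$ and $\D$ anticommute,
\[
\Re\ip{\cL\phi}{\zeta^2X\phi}\ge\Re\ip{G\phi}{Z\phi}+\ip{\zeta^2(\Lambda+tvX)\phi}{\phi}
-C\int\big(\zeta(1+t)^{2\kappa}+\zeta^2(1+t)^{1-\rho}\big)|\phi|^2 .
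\]
We apply Lemma~\ref{lem:alg}(c), Lemma~\ref{lem:garding} and~\eqref{eq:lower}, with $\eta$ small and independent of $\theta$. The right-hand side is then at least $c\|\zeta\phi\|_\Omega^2-C_\theta\cR$. By~\eqref{eq:source}, \eqref{eq:phi}, \eqref{eq:R} and Lemma~\ref{lem:alg}(c), the left-hand side is at most $C\cR+C\theta\|g\|_\Omega\|\zeta\phi\|_\Omega$. The claim follows.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:small}}

We fix $\theta$ so small that Lemmas~\ref{lem:pot} and~\ref{lem:kin} combine to
\begin{equation}\label{eq:key}
\|g\|_\Omega^2\le C\cR .
\end{equation}
From now on constants may depend on $\theta$, but still not on $j$ or $\lambda$. It remains to bound $\cR$. Put $\mathsf g:=t^{-1/4}g$.

\smallskip\noindent\emph{Step 1: high frequencies.}
Since $1-2\kappa\ge\frac56$, \eqref{eq:key} gives $\|(1+t)^{2/3}\mathsf g\|^2\le C\cR$. We average~\eqref{eq:phi} over the two signs, and use~\eqref{eq:source}, Lemma~\ref{lem:weights} and $|M|+|M^\pm|\le C(1+t)$. This yields
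\[
\|(1+t)^{-1/3}(\ar G+\D)\mathsf g\|^2\le C\cR .
\]
For $B'\ge1$, let $\chi_1$ be a fixed smooth function of $t/B'$, equal to $1$ for $t\le B'$ and to $0$ for $t\ge2B'$. As $\|(\ar G+\D)\varphi\|^2=\|G\varphi\|^2+\|\D\varphi\|^2$, we obtain
\[
\|G\chi_1\mathsf g\|^2\le CB'^{\,2/3}\cR,\qquad\|(1-\chi_1)\mathsf g\|^2\le CB'^{\,-4/3}\cR .
\]
Consequently,
\begin{equation}\label{eq:high}
\|\one_{\{|G|\ge B'\}}\mathsf g\|^2\le CB'^{\,-4/3}\cR,\qquad B'\ge1 .
\end{equation}

\smallskip\noindent\emph{Step 2: low frequencies.}
Denote the spectral variable of $G$ by $b$. The symbol $e^{-(b-ik)^2}S(b-ik)$ is bounded uniformly in $\lambda$, so $\|t^{-k}e^{-G^2}g\|\le C\|t^{-k}w_j\|\le C$. Using $t^{-1/4}\le\eta'+C_{\eta'}t^{-k}$, we get
\[
\|\one_{\{|G|\le B'\}}\mathsf g\|\le e^{B'^2}\|t^{-1/4}e^{-G^2}g\|\le e^{B'^2}\big(\eta'\|g\|+C_{\eta'}\big).
\]
Here $\|g\|^2\le C\cR$. Choosing first $B'$ large in~\eqref{eq:high}, and then $\eta'$ small, we find that
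\begin{equation}\label{eq:low}
\|\mathsf g\|^2\le\eta\cR+C_\eta\qquad\text{for every }\eta>0 .
\end{equation}

\smallskip\noindent\emph{Step 3: summation over $\lambda$.}
Write $\lambda=e^{-\theta B}$ with $B\ge1$, and set $J(B):=\|\one_{\{G>B\}}t^{-1/4}w_j\|^2$. The symbols satisfy
\[
|T_\pm(b-\tfrac i4)|\le C\min\{e^{\theta b},e^{\theta B}\}\quad(b\in\R),\qquad
|S(b-\tfrac i4)|\ge c\,e^{\theta b}\quad(b\le B+1).
\]
Hence $\|t^{-1/4}\phi_\pm\|^2\le C\|\mathsf g\|^2+Ce^{2\theta B}J(B)$, and~\eqref{eq:low} gives
\begin{equation}\label{eq:RJ}
\cR\le C\big(1+e^{2\theta B}(\varepsilon_j+J(B))\big).
\end{equation}
The lower bound for $S$ and~\eqref{eq:high} with $B'=B$ now imply
\[
J(B)-J(B+1)\le CB^{-4/3}\big(J(B)+\varepsilon_j+e^{-2\theta B}\big).
\]
We sum this inequality over $B,B+1,B+2,\dots$. Since $J$ decreases to $0$,
\[
J(B)\le CB^{-1/3}\big(J(B)+\varepsilon_j+e^{-2\theta B}\big).
\]
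Thus $J(B)\le\varepsilon_j+e^{-2\theta B}$ for $B\ge B_0$, where $B_0$ does not depend on $j$. By~\eqref{eq:RJ},
\begin{equation}\label{eq:unif}
\|t^{-1/4}T_+w_j\|^2\le C(1+\lambda^{-2}\varepsilon_j),\qquad0<\lambda\le e^{-\theta B_0}.
\end{equation}

\smallskip\noindent\emph{Step 4: passage to the limit.}
Let $\xi$ be a finite sum of functions $e^{-\cosh2s+ibs}\xi_0$, with $b\in\R$ and $\xi_0\in\mathfrak h$. We have $\ip{T_+w_j}{\xi}=\ip{w_j}{T_-\xi}$, and $t^kT_-\xi=P_-(G+ik)t^kU\xi\to t^kU\xi$ in $L^2$ as $\lambda\to0$. Letting first $j\to\infty$ and then $\lambda\to0$ in~\eqref{eq:unif}, we obtain
\[
|\ip{w}{U\xi}|\le C\|t^{1/4}\xi\| .
\]
By~\eqref{eq:crude} we can shift the contour, so $\ip{w}{U\xi}=\ip{w(\cdot-i\theta)}{\xi}$. The Riesz representation theorem and the injectivity of the Fourier transform then give $t^{-1/4}w(\cdot-i\theta)\in L^2$. For $s\ge s_0+2$, the difference $\tilde u-u$ is negligible, and $|\tilde u(s-i\theta)|\le e^{t^a}|w(s-i\theta)|$. As $a<1$, the proposition follows.\qed

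\section{The Rellich theorem}\label{sec:rellich}

In this section, norms and inner products are those of $\mathfrak h$, and $u=u(s+iy)$. We set
\[
Q:=\tfrac12\big(e^{iy}\ar V_0+e^{-iy}V_0\ar\big)=v\cos y\;\ar+\mu\sin y\;i\ar\beta .
\]
From~\eqref{eq:ode} and $\partial_yu=i\partial_su$,
\begin{equation}\label{eq:dy}
\partial_y\|u\|^2=2t\ip{Qu}{u}+O(t^{1-\rho})\|u\|^2 .
\end{equation}
Next, $K$ anticommutes with $\ar$ and $i\ar\beta$, and $Qe^{iy}\ar V_0=\frac12(e^{2iy}\nn+V_0^2)$. Hence, for every real locally Lipschitz function $h(s,\omega)$,
\begin{align}
\partial_s\ip{h\ar u}{u}&=2t\sin y\,\ip{hV_0u}{u}+O(\mathcal E_h),\label{eq:ds1}\\
\partial_s\ip{hQu}{u}&=2t\sin y\cos y\,\ip{h\nn u}{u}+O(\mathcal E_h),\label{eq:ds2}
\end{align}
where $\mathcal E_h:=\int_{\Sp}(|\partial_sh|+|\nabla_\omega h|+t^{1-\rho}|h|)|u|^2\,d\omega$.

We first carry the bound of Proposition~\ref{prop:small} to the lines $y=\pm\pi/2$.

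\begin{lemma}\label{lem:rot}
For every $\delta>0$, one has $\int_{s_0+2}^\infty e^{-\delta t}\|u(s\pm i\frac\pi2)\|^2\,ds<\infty$.
\end{lemma}

\begin{proof}
Let $\theta$ be as in Proposition~\ref{prop:small}. For $\theta\le y\le\pi/2$ and $0<\epsilon\le1$, define
\[
\Phi:=\delta ty+\epsilon(ty)^2,\qquad\ell:=t^{-1}\partial_s\Phi,\qquad
\tau:=\frac{\sqrt{\nn_+}\,\sin y}\ell,\qquad h:=A\,(\sgn v)(\tau^2-1)_+,
\]
where $A>0$ will be chosen. Then $\ell\ge\delta\theta$, $\partial_y\Phi=t\ell/y$ and $|\partial_s\ell|\le\ell$. So $1/\ell$ and $h$ are bounded and Lipschitz in $(s,\omega)$, uniformly in $\epsilon$. In the following combination of~\eqref{eq:dy}--\eqref{eq:ds2}, the terms $2t\ip{Qu}{u}$ cancel:
\begin{equation}\label{eq:div}
\partial_y\big(e^{-2\Phi}\|u\|^2\big)+\partial_s\big(e^{-2\Phi}\ip{(\ell^{-1}Q-h\ar)u}{u}\big)
=-2te^{-2\Phi}\big(\ip{\Xi u}{u}+O(t^{-\rho})\|u\|^2\big),
\end{equation}
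where
\[
\Xi:=\Big(\frac\ell y-\frac{\nn\sin y\cos y}\ell\Big)+h\big(\sin y\,V_0-\ell\ar\big).
\]
By~\eqref{eq:open}, the second term is at least $A(\tau^2-1)(1-\tau^{-1})\sin y\,|V_0|$ where $\tau>1$, and it vanishes elsewhere. The first term is at least $\frac\ell y(1-\tau^2y\cot y)$, and it is also bounded below by a constant.

Choose $\tau_0>1$ with $\tau_0^2\,\theta\cot\theta<1$. Where $\tau\le\tau_0$ we have $\Xi\ge c>0$, since $y\cot y\le\theta\cot\theta$. Where $\tau\ge\tau_0$ we have $\nn\ge(\delta\theta)^2$, hence $|V_0|\ge c$, and so $\Xi\ge1$ if $A$ is large. Thus the right-hand side of~\eqref{eq:div} is non-positive for $s\ge s_1$, with $s_1$ independent of $\epsilon$.

We integrate over $s\ge s_1$ and $\theta\le y\le\pi/2$. By~\eqref{eq:crude} and $\epsilon>0$, there is no contribution from $s=\infty$. We get
\[
\int_{s_1}^\infty e^{-2\Phi}\|u\|^2\Big|_{y=\pi/2}\,ds\le\int_{s_1}^\infty e^{-2\delta\theta t}\|u(s+i\theta)\|^2\,ds+C,
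\]
with $C$ independent of $\epsilon$. Let $\epsilon\to0$. Since $\delta$ is arbitrary, this proves the claim for the upper sign, and Remark~\ref{rem:conj} gives the lower one.
\end{proof}

On these two lines, the open directions behave like a barrier.

\begin{lemma}\label{lem:decay}
Let $E\in\cO$. There are a non-empty open set $\Gamma\subset\Sp$ and $\delta>0$ such that
\[
\int_{s_0+2}^\infty e^{2\delta t}\|\one_\Gamma u(s\pm i\tfrac\pi2)\|^2\,ds<\infty .
\]
\end{lemma}

\begin{proof}
Since $E\in\cO$, there is a spherical cap on which $\varsigma V_0\ge c_0>0$, with a constant sign $\varsigma$. Let $0\le h_0\le1$ be Lipschitz, supported in this cap, and equal to $1$ on a smaller cap $\Gamma$. For $A>0$ put
\[
Z:=e^{-\delta t}\big(e^{3\delta h_0\min\{t,A\}}-1\big).
\]
Then $Z\ge0$ is supported in the cap, and $|\partial_sZ|+|\nabla_\omega Z|\le C\delta t(Z+e^{-\delta t})$. We use~\eqref{eq:ds1} with $y=\pi/2$ and $h=\varsigma Z$. If $\delta$ is small and $s_1$ is large, both independently of $A$, then
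\[
\partial_s\ip{\varsigma Z\ar u}{u}\ge c_0t\ip{Zu}{u}-Cte^{-\delta t}\|u\|^2,\qquad s\ge s_1 .
\]
By Lemma~\ref{lem:rot}, the last term is integrable, and $\ip{Z\ar u}{u}\to0$ along a sequence $s\to\infty$. Hence $\int_{s_1}^\infty\ip{Zu}{u}\,ds\le C$ uniformly in $A$. We let $A\to\infty$ and use Remark~\ref{rem:conj}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rellich}]
Let $t_1:=e^{s_0+2}$ and $\xi\in L^2((0,1)\times\Gamma;\C^N)$. The function
\[
\varphi(\tau):=\int_0^1\ip{u(\log\tau+s')}{\xi(s')}\,ds'
\]
is holomorphic near $\mathcal H:=\{\tau\in\C:\Re\tau\ge0,\ |\tau|\ge t_1\}$. By~\eqref{eq:crude} and Lemma~\ref{lem:decay}, $|\varphi(\tau)|\le Ce^{C|\tau|}$ on $\mathcal H$, and $|\varphi(\tau)|\le Ce^{-\delta|\tau|}$ on the imaginary axis. We conclude by Carlson's classical argument. For $A>0$ let
\[
\varphi_A(\tau):=\varphi(\tau)\exp\big(-\tfrac{2\delta}\pi\tau\log\tau+A(\tau-t_1)\big).
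\]
On $\partial\mathcal H$ we have $|\varphi_A|\le C$, with $C$ independent of $A$. The function $\varphi_A$ is also bounded on $[t_1,\infty)$. By the Phragm\'en--Lindel\"of principle in the two quadrants, it is bounded on $\mathcal H$, and therefore $|\varphi_A|\le C$ on $\mathcal H$. Letting $A\to\infty$ shows that $\varphi=0$ on $(t_1,\infty)$.

As $\xi$ is arbitrary, $\psi(r\omega)=0$ for $\omega\in\Gamma$ and large $r$. Unique continuation in the connected set $\{|x|>R\}$ gives $\psi=0$.
\end{proof}

\section{On the spectrum of the perturbed Dirac operator}\label{sec:spec}

To apply Theorem~\ref{thm:rellich}, we show that singular spectrum produces non-radiating solutions. We need a standard ingredient of eigenfunction expansions.

\begin{lemma}\label{lem:HS}
There is a bounded, positive, continuous function $\Theta$ on $\R^d\setminus\Sigma$, equal to a power $|x|^{-k}$ for large $|x|$, such that $\Theta\one_I(H)$ is Hilbert--Schmidt for every bounded interval $I$.
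\end{lemma}

\begin{proof}
Let $\psi\in\operatorname{Ran}\one_I(H)$. For every $i\ge0$, we have $\alpha\cdot p\,H^i\psi=H^{i+1}\psi-(m\beta+V)H^i\psi$ outside $\Sigma$. Let $r_x:=\min\{1,\frac12\operatorname{dist}(x,\Sigma)\}$. Finitely many applications of interior $L^p$ estimates and Sobolev embeddings show that $\psi$ is continuous outside $\Sigma$, and that
\[
|\psi(x)|\le C_I\,F(x)\|\psi\|_{L^2},\qquad F(x):=\big(r_x^{-1}+\|V\|_{L^\infty(B(x,r_x))}\big)^{C_d}.
\]
Hence $\sum_i|e_i(x)|^2\le NC_I^2F(x)^2$ for every orthonormal basis $(e_i)$ of $\operatorname{Ran}\one_I(H)$. The function $F$ is locally bounded outside $\Sigma$ and grows at most polynomially. So we can choose $\Theta$ with $\Theta F\in L^2$.
\end{proof}

It follows that $\varrho(I):=\|\Theta\one_I(H)\|_{\rm HS}^2$ defines a Radon measure on $\R$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Absence of singular spectrum in $\cO$.}
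Let $f\in C_c^\infty(\R^d\setminus\Sigma)$, let $\varrho_f$ be its spectral measure, and write $I_\epsilon=[E-\epsilon,E+\epsilon]$. By the differentiation theorem for Radon measures~\cite[Thm.~2.12]{Mattila}, for almost every $E$ with respect to the singular part of $\varrho_f$,
\begin{equation}\label{eq:diff}
\lim_{\epsilon\to0}\frac\epsilon{\varrho_f(I_\epsilon)}=0,\qquad\limsup_{\epsilon\to0}\frac{\varrho(I_\epsilon)}{\varrho_f(I_\epsilon)}<\infty .
\end{equation}
Suppose that~\eqref{eq:diff} holds at some $E\in\cO$, and put $\psi_\epsilon:=\one_{I_\epsilon}(H)f/\varrho_f(I_\epsilon)$. Then
\[
\ip{\psi_\epsilon}{f}=1,\qquad
\|\Theta\psi_\epsilon\|^2\le\frac{\varrho(I_\epsilon)}{\varrho_f(I_\epsilon)},\qquad
\|(H-E)\psi_\epsilon\|\,\|\psi_\epsilon\|\le\frac\epsilon{\varrho_f(I_\epsilon)} .
\]
As $\|\psi_\epsilon\|\ge\|f\|^{-1}$, we also have $\|(H-E)\psi_\epsilon\|\to0$. Thus $\psi_\epsilon$ is bounded in $H^1_{\rm loc}(\R^d\setminus\Sigma)$. Along a sequence $\epsilon\to0$, it converges in $L^2_{\rm loc}(\R^d\setminus\Sigma)$ to a solution $\psi$ with $\ip\psi f=1$.

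By construction, $\psi$ is non-radiating near infinity. Theorem~\ref{thm:rellich} and unique continuation give $\psi=0$, a contradiction. Hence $\varrho_f$ is absolutely continuous on $\cO$. Since such $f$ are dense, $H$ has no singular spectrum in $\cO$.

\smallskip\noindent\emph{The inclusion $\cO\subset\sigma(H)$.}
Suppose that $E\in\cO\setminus\sigma(H)$. Let $\mathsf B$ be a ball of small radius $r$ around a fixed point outside $\Sigma$. Put $f:=\one_{\mathsf B}e$, with $0\ne e\in\C^N$, and $\psi:=(H-E)^{-1}f$. By Theorem~\ref{thm:rellich} and unique continuation, $\psi=0$ outside $\mathsf B$, so $\psi\in H_0^1(\mathsf B)$. Poincar\'e's inequality gives
\[
\|\psi\|\le Cr\|\alpha\cdot p\,\psi\|\le Cr(\|f\|+\|\psi\|),
\]
whence $\|\psi\|\le Cr\|f\|$. Since $\int_{\mathsf B}\nabla\psi=0$,
\[
\|f\|^2=\ip{(m\beta+V-E)\psi}{f}\le Cr\|f\|^2 ,
\]
which is false for small $r$.

\smallskip\noindent\emph{Part \textup{(ii)}.}
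Here $\mu$ has a constant sign $\varsigma$. For $\varphi\in H^1$ with compact support in $\{|x|>R\}$ we have $\Re\ip{\alpha\cdot p\,\varphi}{\beta\varphi}=0$. If $R$ is large, \eqref{eq:H} therefore gives
\[
\|(H-E)\varphi\|\,\|\varphi\|\ge\Re\ip{(H-E)\varphi}{\varsigma\beta\varphi}\ge c\|\varphi\|^2 .
\]
By the compactness assumption, a singular Weyl sequence at $E$ tends to zero on bounded sets. It can thus be cut off to a Weyl sequence of such functions $\varphi$, which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:poly}]
Take $n=\deg P$ and $\mu=0$, and let $v$ be the restriction to $\Sp$ of the leading homogeneous part of $P$. The remaining polynomial terms are entire in $r$ and are $O(|r|^{n-1})$. The Coulomb terms
\[
Z_i\,r^{-1}\big(1-2r^{-1}\omega\cdot x_i+r^{-2}|x_i|^2\big)^{-1/2}
\]
are holomorphic and bounded for large $|r|$. So (H) holds. Since $v\not\equiv0$, we have $\cO=\R$, and Theorem~\ref{thm:main} applies.
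\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:dyn}]
The operators $\one_{\mathcal K}\one_I(H)$ are compact for bounded $I$, so the first claim follows from Theorem~\ref{thm:main} and the Riemann--Lebesgue lemma. On $\cO$, the measure $\varrho$ has a density $\varrho'$. Set $\cO_l:=\{E\in\cO:|E|\le l,\ \varrho'(E)\le l\}$. These sets exhaust $\cO$ up to a null set, and $\|\Theta\one_{I\cap\cO_l}(H)\|^2\le l|I|$ for every interval $I$. By Kato's criterion for smoothness~\cite{Kato}, this bound implies
\[
\int_\R\|\Theta e^{-itH}\one_{\cO_l}(H)f\|^2\,dt\le2\pi l\|f\|^2 .
\]
We conclude by the interior estimate $\|\psi\|_{H^1(\mathcal K)}\le C_{\mathcal K}(\|\Theta\psi\|+\|\Theta H\psi\|)$.
\end{proof}

\appendix
\section{Analytic continuation and integral estimates}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:cont}]
Let $Y(z):=-i\ar(e^zV_0+q(z))$ and $K_l:=K\one_{[-l,l]}(K)$. By ellipticity, $u\in H^1_{\rm loc}$. Define $u^l(s,y)$ by
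\[
\partial_yu^l=i\big(K_l+Y(s+iy)\big)u^l,\qquad u^l(s,0)=u(s).
\]
Since $K_l$ is self-adjoint, the propagator of this equation has norm at most $e^{Ct}$, uniformly in $l$. By the Dyson series and the strong convergence $e^{iyK_l}\to e^{iyK}$, the functions $u^l$ converge pointwise and locally boundedly to a continuous extension $u$, with $\|u(s+iy)\|_{\mathfrak h}\le e^{Ct}\|u(s)\|_{\mathfrak h}$.

The defect $(\partial_s+i\partial_y)u^l=\partial_su^l-(K_l+Y)u^l$ solves the same equation in $y$ as $u^l$, because $Y$ is holomorphic. Its initial value $(K-K_l)u(s)$ tends to zero in $L^2_{\rm loc}$. Hence the extension is holomorphic.

For $\xi\in H^1(\Sp)$, the identity $\ip{u}{K\xi}=\ip{u'-Yu}{\xi}$ extends from the real axis to $\Pi$. So $u$ takes values in $H^1(\Sp)$, and $Ku=u'-Yu$ is holomorphic. Finally, \eqref{eq:crude} follows from $t^{-k}u\in L^2$, Cauchy's estimates on discs of fixed radius, and the equation.
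\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:weights}]
For $\xi\ne0$, one has $\int e^{i\xi b}(1+e^b)^{-1}db=\pi/(i\sinh\pi\xi)$ in the sense of distributions. Translating by $\log\lambda\pm i\pi/2$, we see that $P_\pm$ is a multiple of the identity plus a principal value convolution, whose kernel is bounded by
\[
\frac{e^{\pi|s|/(2\theta)}}{2\theta\sinh(\pi|s|/\theta)} .
\]
Moreover $|\varpi(s)/\varpi(s')-1|\le e^{|s-s'|/\theta}-1$. By Young's inequality,
\[
\|\varpi P_\pm\varpi^{-1}-P_\pm\|\le\int_0^\infty\frac{(e^x-1)e^{\pi x/2}}{\sinh\pi x}\,dx<\infty .
\]
Since $\|P_\pm\|\le1$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:garding}]
The function $\phi=\phi_\pm$ extends holomorphically to $0<y<\theta$ by $\phi(\cdot+iy)=e^{-yG}T_\pm w_j$, and $\phi(\cdot+i\theta)=P_\pm w_j$. For almost every $\omega$, the function
\[
\Psi(s,y):=\big|\exp(i\eta e^{az}/a)\,\phi(z)\big|^2=e^{-2\eta t^a\sin(ay)/a}|\phi(s+iy)|^2
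\]
is subharmonic, and $-\frac12\partial_y\Psi(s,0)=\eta t^a|\phi|^2+\Re\ip{G\phi}{\phi}_{\C^N}$. We multiply $\Delta\Psi\ge0$ by $Z(1-y/\theta)$ and integrate by parts. This is allowed because $t^lw_j\in H^1$ for all $l$. We obtain
\begin{equation}\label{eq:green}
2\Re\ip{(G+\eta t^a)\phi}{Z\phi}\ge-\frac1\theta\int\Psi(s,\theta)\,ds\,d\omega-C\int_0^\theta\!\!\int\Psi\,ds\,d\omega\,dy .
\end{equation}
Let $F(z):=e^{-z/4}\exp(i\eta e^{az}/(2a))\phi(z)$, which belongs to the Hardy space of the strip. Then
\[
\Psi=t^{1/2}e^{-\eta t^a\sin(ay)/a}|F|^2\le C_\eta\,y^{-1/(2a)}|F|^2 .
\]
On the two boundary lines, using Lemma~\ref{lem:weights} for the second,
\[
\|F\|^2=\|t^{-1/4}\phi\|^2\le\cR,\qquad
\|F(\cdot+i\theta)\|^2\le C_{\eta,\theta}\|t^{-k}P_\pm w_j\|^2\le C_{\eta,\theta}.
\]
By the three lines theorem, $\|F(\cdot+iy)\|^2\le C_{\eta,\theta}\cR$ for $0\le y\le\theta$. Since $1/(2a)<1$, the right-hand side of~\eqref{eq:green} is at least $-C_{\eta,\theta}\cR$.
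\end{proof}

\end{document}
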